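\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}: }
\newcommand{\qed}{\hfill$\Box$\par\medskip}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\title{Unfolding of Three-Dimensional Space\\ in Dynamical Cellular Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

In \cite{1,2} Requardt proposed a deterministic law for a network whose nodes exchange charge and whose bonds can die and revive. He conjectured that a strong fluctuation can drive the completely connected network through an {\it unfolding phase transition} into an attractor whose maximal subsimplices are the points of an extended space.

Later work supplied a notion of dimension \cite{3}, a clique renormalisation group \cite{4} and a theory of continuum limits \cite{5}. These tools take the graph as given. The dynamics itself was studied numerically \cite{6}; see also the review \cite{7}. To our knowledge, no orbit of the law has been proved to lead from the complete graph to a permanent extended space, and no restriction on the dimension of such a space was known.

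We prove that the unfolding takes place for the original law, with its parameters fixed as the number $n$ of nodes grows, and that the law distinguishes dimension three.
\begin{itemize}
\item If the hysteresis interval is wide enough, suitable completely connected states reach a limit cycle in three steps. The wiring of this cycle is constant and forms a {\it three-dimensional} space containing all but boundedly many nodes. The fabric of its maximal subsimplices is three-dimensional too (Theorem 3).
\item The bonds that survive from the complete graph cannot form a space of dimension four or more, unless at least a constant times $\sqrt n$ nodes are lost (Theorem 4).
\end{itemize}
The states of Theorem 3 are specially prepared. For random initial states we find the sharp threshold at which the complete graph breaks up. Well below it, and if dead bonds stay dead, we prove that a long-lived two-dimensional space appears (Theorem 2). As a byproduct we explain, in the case without hysteresis, the cycles of period six whose prevalence was left open in \cite{6,7} (Theorem 1).

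\section{The Cellular Network $QX$ and its Cycles}

We take the charge quantum and the clock step as units. Each of $n$ nodes carries a charge $s_i\in\mathbb Z$, and each pair of nodes a bond state $J_{ik}=-J_{ki}\in\{0,\pm1\}$. Write $s_{ik}=s_i-s_k$ and fix $0\le\lambda_1\le\lambda_2$.

\head{Local Law \cite{1}}
\begin{equation}
s_i(t+1)=s_i(t)+\sum_kJ_{ki}(t),\label{s}
\end{equation}
\begin{equation}
J_{ik}(t+1)=\begin{cases}
J_{ik}(t)& s_{ik}(t)=0,\\
\sgn s_{ik}(t)&0<|s_{ik}(t)|<\lambda_1,\\
|J_{ik}(t)|\sgn s_{ik}(t)&s_{ik}(t)\neq0,\ \lambda_1\le|s_{ik}(t)|\le\lambda_2,\\
0&|s_{ik}(t)|>\lambda_2.
\end{cases}\label{J}
\end{equation}
The active bonds, those with $J_{ik}(t)\ne0$, form the graph $G(t)$. The {\it initial phase} $QX_0$ consists of the states whose graph is complete. If $\lambda_1\le1$, a dead bond never revives.

An {\it mss} is a maximal complete subgraph. The {\it clique graph} has the mss as vertices, two of them being adjacent if they overlap. The distance between two mss differs by at most one from the distance between any two nodes chosen in them (cf.\ \cite{5}). Both graphs therefore have the same large scale geometry.

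\head{Definition} A sequence of connected graphs $H_L$, $L\to\infty$, is a {\it $d$-dimensional space} if the following holds with a constant $C$ independent of $L$. All degrees are at most $C$, and there are maps $\pi:H_L\to[0,L]^d$ with $C$-dense image such that
\[
C^{-1}|\pi(i)-\pi(k)|-C\le\dist(i,k)\le C|\pi(i)-\pi(k)|+C .
\]
Balls of radius $1\le r\le L$ then contain $\asymp r^d$ nodes, so $d$ is the scaling dimension of \cite{3}. By Gromov's compactness theorem, the spaces $(H_L,\dist/L)$ converge along subsequences. Every such continuum limit is a bi-Lipschitz image of the $d$-dimensional cube.

\medskip
The period six will appear in our construction. Its origin is seen most easily in the companion law (``type I'' in \cite{6}), which switches bonds on at large differences. Without hysteresis, that law replaces (\ref{J}) by $J_{ik}(t+1)=f(s_{ik}(t))$. Here $f(z)=\sgn z$ for $|z|\ge\theta$ and $f(z)=0$ otherwise, with an integer $\theta\ge1$.

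\head{Theorem 1} {\it Every orbit of this companion law reaches a cycle of period dividing six within $O(|s(0)|^2+n^3)$ steps.}

\medskip
We use an energy argument of the kind introduced in \cite{8,9}. For $\theta=1$ and no delay between the two halves of the law, the period is one or two \cite{10}.

\head{Proof} Let $U(s)=\sum_{i<k}(|s_{ik}|-\theta+\frac12)_+$, and write $s^m=s(t+m)$. The function $U$ is even and convex, and $\nabla U(s^0)=s^1-s^2$. Put
\[
E(t)=|s^1|^2+\langle s^0-s^1,s^1-s^2\rangle-U(s^0)-U(s^1)-U(s^2).
\]
Expanding the products gives
\[
E(t)-E(t+1)=U(-s^3)-U(s^0)-\langle\nabla U(s^0),-s^3-s^0\rangle .
\]
By convexity, each pair $i<k$ contributes a nonnegative amount to the right side. The kinks of $U$ lie at half-integers, so the contribution is at least $\frac12$ unless $f(-s^3_{ik})=f(s^0_{ik})$. Thus $E$ drops by at least $\frac12$ unless $J(t+4)=-J(t+1)$.

Charges change by at most $n$ per step, and $U(s)\le n\sum|s_i|$. Hence $E\ge\sum_i\big((s^1_i)^2-3n|s^1_i|-3n^2\big)\ge-6n^3$, while $E(0)\le|s(1)|^2+n^3$. Within the stated time, $J(t+4)=-J(t+1)$ therefore holds for four consecutive values of $t$. If $t$ is the first of them, the states at $t+1$ and $t+7$ coincide. \qed

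\section{The Random Aspect of the Network Dynamics}

We return to the law (\ref{s}), (\ref{J}) and use the initial ensemble of \cite{6}. The $J_{ik}(0)$, $i<k$, are fair signs, the $s_i(0)$ are uniform on $\{-\kappa,\dots,\kappa\}$, and all are independent. Only in this section does $\lambda_2$ grow with $n$.

\head{Theorem 2} {\it Let $n^{1/5}\le\kappa\le n^{3/10}$ and $\lambda_2/n^{9/10}\to\infty$. With probability tending to one the following holds.

i) If $\lambda_2\ge4n$, no bond ever dies. If $\lambda_2\le(4-\eta)n$ with $\eta>0$ fixed, a fraction at least $c(\eta)>0$ of the bonds is dead at $t=4$.

ii) Let $\lambda_1\le1$, $r=\lambda_2/n\to0$ and $t_n=o(1/r)$. Then $G(t)$ is complete for $t\le2$. There are points $p_i$, asymptotically dense in $[-1,1]^2$, such that
\[
r\cdot\dist_{G(t)}(i,k)=\|p_i-p_k\|+o(1),\qquad\|(X,Y)\|:=\max(|X|,|X+Y|),
\]
uniformly in $i,k$ and in $4\le t\le t_n$.}

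\head{Proof} Let $\lambda_2\ge4n$. We show by induction that all $s_{ik}(t)\le4n$, which keeps the graph complete. This holds for $t=0,1$. If $s_{ik}(t)\le0$, then $s_{ik}(t+2)\le4(n-1)$. If $s_{ik}(t)>0$, then $J_{ik}(t+1)=1$ and $J_{il}(t+1)\ge J_{kl}(t+1)$ for every third node $l$, so $s_{ik}(t+2)<s_{ik}(t+1)$.

For the other claims put $\delta=n^{-1/5}$ and
\[
p_i=(X_i,Y_i)=\big(s_i(0)/\kappa,\ {\rm erf}(s_i(1)/\sqrt{2n})\big).
\]
By the Berry--Esseen theorem, $p_i$ lies in an axis-parallel rectangle $Q\subset[-1,1]^2$ with probability $|Q|/4+O(\delta)$. The events $p_i\in Q$ and $p_k\in Q$ are independent given $J_{ik}(0)$, and this sign changes their probabilities by $O(n^{-1/2})$. So the number of points in $Q$ has variance $O(n)$. Apply Chebyshev's inequality to the $O(\delta^{-2})$ rectangles from $(-1,-1)$ to the points of a grid of mesh $\delta$. With failure probability $O(n^{-1}\delta^{-4})=o(1)$, every rectangle $Q$ then contains $n(|Q|/4+O(\delta))$ points.

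By Hoeffding's inequality we may also assume $\max|s_i(1)|\le n^{3/5}$, so that $G(1)$ and $G(2)$ are complete. Counting the nodes of higher and lower charge gives
\begin{equation}
s_i(2)=-nX_i+O(\delta n),\qquad s_i(3)=-n(X_i+Y_i)+O(\delta n).\label{bang}
\end{equation}
The second formula, applied near the corners $\pm(1,1)$, completes the proof of i).

In case ii) we have $\delta=o(r^2)$, so every square of side $\asymp r$ contains $\asymp nr^2$ points. No bond revives. By (\ref{bang}), all bonds active at a time $t\ge4$ satisfy $\|p_i-p_k\|\le r+O(\delta)$. This gives the lower bound on distances. It also bounds the degrees by $O(r\lambda_2)$, so that charges move by $o(\lambda_2)$ between the times $4$ and $t_n$. The one remaining step is
\[
s_i(4)-s_i(3)=\tfrac n2\big[\min(r,1+X_i)-\min(r,1-X_i)\big]+O(\delta n).
\]
The bracket is $1$-Lipschitz in $X_i$ and vanishes for $|X_i|\le1-r$. Hence all bonds with $\|p_i-p_k\|\le r/2$ survive until $t_n$. For fixed $\eta>0$, so do all bonds with $\|p_i-p_k\|\le(1-\eta)r$ inside the strip $|X|\le1-r$. Every node is within $O(1)$ steps of this strip, and following straight segments there gives the upper bound. \qed

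\head{Observation} In case ii) the diameter is $(4+o(1))n/\lambda_2$, and every node lies in an mss with $\asymp\lambda_2^2/n$ nodes. A binomial random graph of the same density has diameter two and mss of size $O(\log n)$. In this regime, the statistical model suggested in \cite{1} therefore does not describe $G(t)$.

\section{The Unfolding into Three Dimensions}

From now on $\lambda_1$ and $\lambda_2$ are fixed.

\head{Theorem 3} {\it Suppose there is an odd integer $e$ with $\lambda_1\le e\le\lambda_2/600$, as is the case if $\lambda_2\ge600(\lambda_1+2)$. For arbitrarily large $L$ there are states in $QX_0$, with $n\asymp L^3$ nodes and charges of size $O(L)$, which evolve as follows.

i) The state at $t=3$ lies on a cycle of period six, and $G(t)=G(3)$ for all $t\ge3$. No bond ever revives.

ii) A component $H_L$ of $G(3)$ contains all but $O(1)$ nodes, and the $H_L$ form a three-dimensional space.

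iii) Every mss of $H_L$ has $14e$ nodes, and two distinct mss share $7e$ nodes or none. The clique graphs also form a three-dimensional space, with the same continuum limits.}

\medskip
The charges at the times $0,1,2$ will serve as three coordinates, each cutting the bonds that are too long in its direction. The final graph is thus an intersection of three unit interval graphs, as in Roberts' notion of cubicity \cite{11}. We steer the charges by means of the first line of (\ref{J}): a bond keeps its initial orientation as long as its ends have equal charge. To make the result permanent, we choose a graph that climbs in the third direction only along gentle ramps.

\head{Lumps} Put $\lambda=\lfloor\lambda_2/e\rfloor\ge600$. Group the nodes into {\it lumps} of size $7e$. This number is odd, so the bonds inside a lump can be oriented with zero net flow at each node. All nodes of a lump $\alpha$ carry the charge $eS_\alpha$, with $S_\alpha\in\mathbb Z$.

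Between two lumps either all bonds are dead, and we write $I_{\alpha\beta}=0$, or all are active. In the latter case each node of $\alpha$ sends, and each node of $\beta$ receives, the net amount $eI_{\alpha\beta}$, where $I_{\alpha\beta}\in\{\pm1,\pm7\}$. The value $1$ is realised by a cyclic pattern with $4e$ outgoing and $3e$ incoming bonds at each node of $\alpha$.

Nonzero charge differences are at least $e\ge\lambda_1$, so no bond revives. The law preserves this form of the state and becomes
\[
S_\alpha(t+1)=S_\alpha(t)+\sum_\beta I_{\beta\alpha}(t),
\]
\[
I_{\alpha\beta}(t+1)=\begin{cases}
I_{\alpha\beta}(t)&S_{\alpha\beta}(t)=0,\\
7\sgn S_{\alpha\beta}(t)&0<|S_{\alpha\beta}(t)|\le\lambda,\ I_{\alpha\beta}(t)\ne0,\\
0&\text{otherwise.}\end{cases}
\]
We shall take all $I_{\alpha\beta}(0)=\pm1$. The signs come from the following standard consequence of flow theory (see \cite{12}).

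\head{Lemma 1} {\it Let a graph have $w$ vertices and minimum degree at least $3w/4$. Let real numbers $z_\alpha$ satisfy $\sum z_\alpha=0$ and $|z_\alpha|\le w/4$. Then some orientation has net inflows $z'_\alpha$ with $|z'_\alpha-z_\alpha|<2$. In particular, $z'_\alpha=z_\alpha$ whenever $z_\alpha$ is an integer with the parity of the degree of $\alpha$.}

\head{Proof} At least $|A|w/4\ge|\sum_Az_\alpha|$ edges leave any set $A$ with $|A|\le w/2$. By the max-flow min-cut theorem there is a real flow $I$ with $|I|\le1$ and inflows $z$. Let $B$ be the incidence matrix of a reference orientation, and put $\xi=(1+I)/2$, so that $z=2B\xi-B{\bf1}$. Since $B$ is totally unimodular, there is a $0$--$1$ vector $\xi'$ with $\lfloor B\xi\rfloor\le B\xi'\le\lceil B\xi\rceil$. Take the orientation $2\xi'-1$. \qed

\head{The skeleton} Put
\[
K=2\lambda+1,\qquad a=2K+1,\qquad b=4K+1 .
\]
Let $\mu$ be the least even integer above $\lambda/2$, and let $L$ be a multiple of $K$. A {\it site} is a triple $(u,v,j)\in\mathbb Z^3$ such that
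\[
1\le j\le L,\qquad-aj\le u,v\le bj,\qquad 2\mid u\ \text{ or }\ K\mid v .
\]
Put $x=u+v$ and $y=u-v$. Sites with equal $j$ form a {\it floor}, sites with equal $(u,v)$ a {\it column}, and sites with equal $x$ a {\it level}. Two columns are {\it neighbours} if $|\Delta u|+|\Delta v|=1$, that is, if $|\Delta x|=|\Delta y|=1$. The {\it height} of a site is
\[
Z=Kj+\begin{cases}v\bmod K&u\equiv2\pmod4,\\0&\text{otherwise.}\end{cases}
\]
The graph $\Gamma_L$ joins two sites in neighbouring columns if $|\Delta Z|\le1$. The lines $u\equiv2\pmod 4$ are thus {\it ramps}, which rise by one floor in $K$ steps.

The graph $\Gamma_L$ is bipartite according to $\varepsilon=(-1)^x$, and its degrees $D_\alpha$ are at most four. Heights in neighbouring columns differ by $0$ or $\pm1$ modulo $K$. Therefore distinct non-adjacent sites in the same column or in neighbouring columns satisfy
\begin{equation}
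|\Delta Z|\ge K-1=2\lambda.\label{gap}
\end{equation}
In the next two lemmas, implied constants depend only on $\lambda$.

\head{Lemma 2} {\it The graphs $\Gamma_L$ form a three-dimensional space.}

\head{Proof} The sites are $O(1)$-dense in the pyramid $0\le j\le L$, $-aj\le u,v\le bj$. This is a fixed convex body dilated by $L$, so it is uniformly bi-Lipschitz to $[0,L]^3$. Edges have bounded Euclidean length. It remains to construct short paths.

Call a site a {\it hub} if $4\mid u$ and $K\mid v$. The hubs of a floor form a rectangular grid, in which consecutive hubs are joined by paths of length $4$ or $K$. A site with $K\mid v$ or $4\mid u$ reaches a hub in $O(1)$ steps along its line.

Every other site lies on a ramp. From there, decrease $v$ to the next multiple of $K$, provided this stays inside the floor. If it does not, then $j<L$, because $K\mid aL$. In that case increase $v$ to the next multiple of $K$, which leads into floor $j+1$. So every site is within $O(1)$ steps of a hub.

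Each floor contains the range $[-2K,2K]^2$. Hence every hub below the top floor is within $O(1)$ steps of a complete ramp, and so of the hub above it. To join two hubs, lift the lower one to the floor of the other and walk within that floor. The length of this path is at most a constant times the Euclidean distance. \qed

The charge flow between different levels cannot be steered, so the levels have to vary smoothly. Let $w(x)$ be the number of sites in level $x$, and let $\langle\cdot\rangle_x$ be the average over them. Put
\[
\ell=\ell(x)=1+\min(x+2aL,\ 2bL-x).
\]
This measures the distance from the two extreme levels $-2aL$ and $2bL$.

\head{Lemma 3} {\it i) The quantity $w(x+1)-w(x-1)$ changes by at most $20$ when $x$ increases by one.

ii) In level $x$ we have $|y|<\ell$ and $0\le L-j<\ell$. If $\ell$ exceeds a suitable constant, then $w(x)\asymp\ell^2$ and
\[
|\langle Z-\mu y\rangle_{x+1}-\langle Z-\mu y\rangle_x|\le2 .
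\]}

\head{Proof} i) The shift $u\mapsto u+2$ matches the sites of level $x-1$ with those of level $x+1$. The exceptions are the sites with $u\in\{bj-1,bj\}$ in the former and those with $u\in\{-aj,1-aj\}$ in the latter. So $w(x+1)-w(x-1)$ is a signed sum of four counts of floors $j$.

In each count, the inequalities defining a site confine $j$ to an interval whose ends move by at most one when $x$ increases by one. Since $a\equiv b\equiv1\pmod{2K}$, the divisibility condition selects one class of $j$ modulo $2$ and a disjoint class modulo $2K$. The count is therefore within $3/2$ of $\rho$ times the number of integers in the interval, where $\rho=(K+1)/(2K)$. Each count thus changes by at most $2\rho+3\le5$.

ii) In floor $j$ and level $x$, the coordinate $u$ ranges from $u_j^-=\max(-aj,x-bj)$ to $u_j^+=x-u_j^-$. This range is symmetric under $y\mapsto-y$ and contains
\[
m_j(x)=\big(1+\min(x+2aj,\ 2bj-x)\big)_+
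\]
integers. We have $m_L=\ell=O(L)$, and consecutive positive terms increase by between $2a$ and $2b$. This gives the bounds on $y$ and $L-j$, and also $\sum_jm_j\asymp\ell^2$.

Along the level, the indicator of the divisibility condition has period $2K$ in $u$. It equals $\rho+\sum c_\zeta\zeta^u$, where $\zeta\ne1$ runs over the $2K$-th roots of unity and $|c_\zeta|\le1$. Let $\psi$ be one of the functions $1$, $y$, $L-j$. Summing $\zeta^u\psi$ over $u$ leaves the boundary terms $\zeta^{u_j^\pm}$, multiplied by affine functions of $(u_j^\pm,j)$. These factors are constant for $\psi=1$ and of size $O(\ell)$ otherwise.

The range of $j$ splits into at most two intervals on which $u_j^\pm$ are affine with slopes $\equiv\pm1\pmod{2K}$. The sums over $j$ are thus again geometric sums with affine weights and ratio different from one. We obtain
\[
w(x)=\rho\sum_jm_j+O(1),\qquad\langle y\rangle_x=O(1/\ell),\qquad\langle j\rangle_x=\bar\jmath(x)+O(1/\ell),
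\]
where $\bar\jmath=\sum jm_j/\sum m_j$.

Let $M\asymp\ell$ be the number of floors with $m_j(x)>0$ or $m_j(x+1)>0$. At least $M-1$ of them have $m_j(x+1)>0$, and $|m_j(x+1)-m_j(x)|\le1$. For large $\ell$ it follows that
\begin{align*}
|\bar\jmath(x+1)-\bar\jmath(x)|&=\frac{\big|\sum_j(j-\bar\jmath(x))(m_j(x+1)-m_j(x))\big|}{\sum_jm_j(x+1)}\\
&\le\frac{M^2}{a(M-1)(M-2)}\le\frac2a<\frac1K .
\end{align*}

Finally, the ramp term $Z-Kj$, extended by zero to non-sites, has period $4K$ along the level. Its mean over a period is $(K-1)/8$ for every $x$, because $K$ is odd. Hence $\langle Z-Kj\rangle_x=(K-1)/(8\rho)+O(1/\ell)$. Altogether, $\langle Z-\mu y\rangle_x$ changes by at most $1+O(1/\ell)$. \qed

\head{Proof of Theorem 3} We take one lump for each site. We choose a large constant $\ell_0$, then a much larger integer $R$, and then let $L\to\infty$.

\medskip\noindent{\it Step 1: spare lumps.} For each of the two extreme levels $x_*$, add $(R-|x-x_*|)_+$ {\it spare} lumps to level $x$, for every integer $x$. If necessary, add one more in level $3bL$, so that the total number $N\asymp L^3$ of lumps is odd. Each spare lump counts as a column of its own.

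Let $W(x)$ be the number of all lumps in level $x$, and put $F(x)=W(x+1)-W(x-1)$. By Lemma 3,
\begin{equation}
|F(x+1)-F(x)|\le22,\qquad\text{and hence}\quad F=O(L).\label{F}
\end{equation}

\medskip\noindent{\it Step 2: pairs within a column.} Orient these pairs so that the net inflows $p_\alpha$ lie in $\{0,\pm1\}$. This is possible in any complete graph, and the $p_\alpha$ sum to zero in each column.

For a site $\alpha$, let $\phi_\alpha=7\sum_\beta\sgn(y_\beta-y_\alpha)$, the sum running over all sites in neighbouring columns. Opposite neighbouring columns enter with opposite signs, and their sizes differ by at most one. Both pairs of opposite neighbours can be occupied only at a {\it crossing}, where $2\mid u$ and $K\mid v$. So $|\phi_\alpha|\le14$ at crossings and $|\phi_\alpha|\le7$ elsewhere. Crossings are never adjacent, and therefore $|\phi_\alpha-\phi_\beta|\le21$ along the edges of $\Gamma_L$.

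Our target for $S_\alpha(2)$ is
\begin{equation}
T_\alpha=Z_\alpha+\varepsilon_\alpha(7D_\alpha+4)-\phi_\alpha,\qquad|T_\alpha-Z_\alpha|\le46.\label{T}
\end{equation}

\medskip\noindent{\it Step 3: the other pairs within a level.} On the interval where $\ell(x)\ge\ell_0$, put
\[
g^*(x)=\langle T-\mu y\rangle_x-7F(x),
\]
and continue $g^*$ as a constant on either side. Let $g(x)$ be an even integer within one of $g^*(x)$. Lemma 3, (\ref{F}) and (\ref{T}) give
\begin{equation}
|g(x+1)-g(x)|\le2+2+2\cdot46+7\cdot22=250.\label{g}
\end{equation}
In each level we apply Lemma 1 to the complete multipartite graph whose parts are the columns. For a site we prescribe
\[
z_\alpha=T_\alpha-\mu y_\alpha-g^*(x)-7F(x)-p_\alpha .
\]

If $\ell\ge\ell_0$, these numbers sum to zero, and the spare lumps get $z=0$. The $z_\alpha$ and the column sizes are $O(\ell)$, while $w(x)\asymp\ell^2$. So the lemma applies when $\ell_0$ is large.

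If $1\le\ell<\ell_0$, the number of sites and, by (\ref{F}), their $z_\alpha$ are bounded independently of $R$ and $L$. The level contains at least $R-\ell_0$ spare lumps, and we divide $-\sum z_\alpha$ equally among them. So the lemma applies when $R$ is large.

Levels without sites are oriented arbitrarily. We denote the inflows obtained in this step by $z'_\alpha$.

\medskip\noindent{\it Step 4: pairs in different levels.} Put $S_\alpha(0)=\mu x_\alpha+c$ for all lumps. For the sites we want exactly
\begin{equation}
S_\alpha(1)=\mu y_\alpha+g(x_\alpha).\label{S1}
\end{equation}
Choose the even integer $c=O(L)$ so that the sum $\Sigma$ of the required increments $S_\alpha(1)-S_\alpha(0)$ over the sites satisfies $|\Sigma|\le N$. These increments are even and of size $O(L)$.

Let $N_0\in\{2R^2,2R^2+1\}$ be the number of spare lumps. For them we prescribe the increments $\tau_\alpha N-\Sigma/N_0$, where the $\tau_\alpha$ are distinct constants with sum zero and $\frac1{10}<|\tau_\alpha|<\frac16$. All increments together then sum to zero.

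Subtract the inflows $p_\alpha+z'_\alpha$ already fixed, which are $O(L^2)$ and sum to zero. Lemma 1 now applies to the complete multipartite graph whose parts are the levels. At a site, the remaining inflow has the parity of $W(x)-1$. Since $N$ is odd, this is the parity of its degree $N-W(x)$. Hence (\ref{S1}) holds exactly. The charges $S_\alpha(1)$ of the spare lumps differ from each other, and from those of the sites, by amounts of order $N$.

This completes the definition of the initial state, which lies in $QX_0$.

\medskip\noindent{\it Step 5: the three cuts.} Since $\mu\le\lambda<2\mu$, the pairs active at $t=1$ are those in equal or consecutive levels. Pairs in one level keep their orientation, and the two adjacent levels supply the inflow $7F(x)$. For a site this gives
\[
S_\alpha(2)=S_\alpha(1)+7F(x)+p_\alpha+z_\alpha'=T_\alpha+(g-g^*)(x)+(z'_\alpha-z_\alpha).
\]
As $S_\alpha(2)$ and $T_\alpha$ are integers, $|S_\alpha(2)-T_\alpha|\le2$.

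At $t=2$ every spare lump is cut off from all other lumps. For the sites we use (\ref{g}) and (\ref{S1}):
\begin{itemize}
\item Different columns in one level have $|\Delta S(1)|\ge2\mu>\lambda$ and are separated.
\item Columns in consecutive levels with $|\Delta y|\ge3$ have $|\Delta S(1)|\ge3\mu-250>\lambda$ and are separated.
\item Neighbouring columns stay joined and are oriented by $\sgn\Delta y$, because $250<\mu\le\lambda-250$.
\item Pairs within a column still have their initial orientation.
\end{itemize}
Consequently $S_\alpha(3)=S_\alpha(2)+\phi_\alpha+p_\alpha$, and so
\begin{equation}
|S_\alpha(3)-Z_\alpha-\varepsilon_\alpha(7D_\alpha+4)|\le3.\label{S3}
\end{equation}

A surviving pair that is not an edge of $\Gamma_L$ has $|\Delta S(2)|\ge2\lambda-96>\lambda$, by (\ref{gap}) and (\ref{T}). It is dead at $t=3$. For an edge $\alpha\beta$ with $\varepsilon_\alpha=1$, put $\sigma=7(D_\alpha+D_\beta)$. Since $\Gamma_L$ is connected, $21\le\sigma\le56$. Moreover
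\[
|S_{\alpha\beta}(2)-\sigma-8|\le1+21+4,\qquad\text{so that}\quad 3\le S_{\alpha\beta}(2)\le90 .
\]
Thus the lump graph at $t=3$ is exactly $\Gamma_L$, and all its edges carry the current $7$ from even to odd levels.

\medskip\noindent{\it Step 6: permanence.} By (\ref{S3}), $S_{\alpha\beta}(3)=h+\sigma$ with $1\le h\le15<\sigma$. When all currents run from even to odd levels, one step lowers $S_{\alpha\beta}$ by $\sigma$. When all run the other way, it raises $S_{\alpha\beta}$ by $\sigma$. All edges therefore evolve together as follows:
\[
\begin{array}{c|ccccccc}
t&3&4&5&6&7&8&9\\\hline
S_{\alpha\beta}&h+\sigma&h&h-\sigma&h-2\sigma&h-\sigma&h&h+\sigma\\
I_{\alpha\beta}&7&7&7&-7&-7&-7&7
\end{array}
\]
The differences never vanish and never exceed $112<\lambda$ in modulus, so no further bond dies. The six currents cancel, and the state at $t=9$ is the state at $t=3$. This proves i).

The graph $H_L$ arises from $\Gamma_L$ by replacing each site with a lump, so ii) follows from Lemma 2. Since $\Gamma_L$ has no triangles, the mss of $H_L$ are the unions of two adjacent lumps. The clique graph is the line graph of $\Gamma_L$, which has degrees at most six. Together with the comparison of distances in Section 2, this proves iii). \qed

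\section{The Bound on the Dimension}

At the first cut, a $d$-dimensional space of diameter $L$ is sliced into about $L$ levels of about $L^{d-1}$ nodes. Adjacent levels are still completely joined, so their imbalance shifts charges by about $L^{d-2}$ in one step. But the space can sustain charge differences of order $\lambda_2L$ only. This suggests $d\le3$. The following argument proves it for arbitrary initial states.

\head{Theorem 4} {\it Let $\lambda_1,\lambda_2$ be arbitrary, and let the network start in $QX_0$. Let $H$ be a connected graph on $N$ of the $n$ nodes. Suppose that the bonds of $H$ never die, while some other bond between its nodes does. Put
\[
\Phi=2\lambda_2\diam H+2(n-N).
\]

i) The nodes of $H$ can be split into two parts, each of size at least $N/4$, such that any set of pairwise disjoint bonds of $H$ between the parts has at most $\sqrt{\Phi N}$ elements.

ii) If such graphs $H_L$ form a $d$-dimensional space with $d\ge4$, then $n-N\ge cL^{d-2}$ for some $c>0$ and all large $L$. In particular, $n-N\ge c'\sqrt n$.}

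\head{Proof} i) All nodes considered belong to $H$. Let $t$ be the first time at which their charges are not all equal. It exists because some bond between them dies. At time $t$ they are still completely joined. Hence $J_{ik}(t+1)=\sgn s_{ik}(t)$ whenever $0<|s_{ik}(t)|\le\lambda_2$.

Put $y_i=\sum_{k\in H}J_{ik}(t+1)$. This differs from $s_i(t+1)-s_i(t+2)$ by at most $n-N$. Since the bonds of $H$ never die, $|s_{ik}|\le\lambda_2\diam H$ at all times. Thus $|y_i-y_k|\le\Phi$. As $\sum y_i=0$, we get
\begin{equation}
|y_i|\le\Phi.\label{y}
\end{equation}

If $\Phi>N/4$, then $\sqrt{\Phi N}>N/2$, and a split into nearly equal parts will do. So let $\Phi\le N/4$, and let $m$ be a median of the charges $s_i(t)$.

Suppose that fewer than $N/4$ nodes lie above $m$ and fewer than $N/4$ below. Then more than $N/2$ nodes have charge $m$. Since $H$ is connected, some node has $0<|s_i(t)-m|\le\lambda_2$, say with $s_i(t)>m$. This node sends to all nodes of charge $m$, and it can receive only from nodes above $m$. Hence $y_i>N/4$, contrary to (\ref{y}).

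A threshold just above or just below $m$ therefore splits the nodes into an upper and a lower part, each of size at least $N/4$. At time $t+1$ all active bonds between the parts point downwards. Summing (\ref{y}) over the smaller part shows that there are at most $\Phi N/2$ of them.

Now take $\nu$ disjoint bonds of $H$ between the parts. Let $ik$ and $i'k'$ be two of them, with $i,i'$ in the upper part. At time $t$ the differences $s_{ik'}$ and $s_{i'k}$ are positive, and their sum is $s_{ik}+s_{i'k'}\le2\lambda_2$. So at least one of the bonds $ik'$, $i'k$ is active at $t+1$. It follows that $\nu+\binom\nu2\le\Phi N/2$, which proves i).

ii) Here $N\asymp L^d$ and $\diam H_L\asymp L$. We use the standard counting of canonical paths. For each pair of nodes, take lattice points near their images in $[0,L]^d$ and connect them by changing the coordinates one after another. Follow this route by a path in $H_L$ that stays within bounded distance of it. Each lattice point lies on $O(L^{d+1})$ routes, so each bond lies on $O(L^{d+1})$ paths.

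At least $3N^2/16$ of these paths cross the split of i). The number of crossing bonds is therefore at least a constant times $L^{d-1}$. As the degrees are bounded, a fixed fraction of them can be chosen disjoint. By i), $L^{2d-2}=O(\Phi L^d)$, that is,
\[
L^{d-2}=O(\lambda_2L+n-N).
\]
For $d\ge4$ the term $\lambda_2L$ is negligible. The last claim follows from $d-2\ge d/2$. \qed

\head{Corollary} {\it Let $\lambda_1\le1$ and $\lambda_2\ge600$. Consider the spaces that arise from $QX_0$ as the eventually constant wiring of all but $o(\sqrt n)$ nodes. Their largest dimension is exactly three.}

\medskip
Indeed, Theorem 3 applies with $e=1$. No bond can revive, so Theorem 4 applies to every such space.

\head{Remarks} i) For $\lambda_1>1$, Theorem 4 does not cover spaces built from revived bonds. In that range, however, every constant wiring of dimension $d\ge2$, ours included, is fragile. Suppose a wiring is unaffected when one quantum is added to any single node. Then nodes of equal charge must be adjacent, since otherwise the perturbation would revive their bond. With bounded degrees this forces $N=O(\lambda_2\diam H)$, and so $d=1$.

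ii) Theorem 3 establishes the spatial part of the conjecture of \cite{1}: some fluctuations of $QX_0$ lead to a limit cycle whose mss make up a three-dimensional continuum. It does not show that such fluctuations are typical, or that the cycle is stable under perturbations. The limit metric is identified only up to bi-Lipschitz equivalence. The emergence of physical time and of a Lorentzian causal structure remains open.

\end{document}
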